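\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm}
\allowdisplaybreaks

\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\Vp}{V^\parallel}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tK}{\widetilde{\mathcal{K}}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\ls}{\lesssim}
\newcommand{\lr}[1]{\langle #1\rangle}
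\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Tr}{\mathrm{Tr}}
\renewcommand{\d}{\mathop{}\!\mathrm{d}}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}

\title{Absence of Bose--Einstein condensation in the ground state of strongly confined bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study the ground state of $N$ repulsively interacting bosons confined to a tube of fixed width, in the limit where $N$ and the length of the tube diverge at fixed linear density. We prove that there is no Bose--Einstein condensation, however weak or strong the interaction. In a longitudinal trap, for instance a harmonic one, this holds at every density. For the homogeneous gas it holds whenever the thermodynamic compressibility is finite, hence for almost every chemical potential. The pair potential is assumed to be entire and exponentially decaying along the tube; any bounded, compactly supported repulsion qualifies after smoothing with an arbitrarily narrow Gaussian. To our knowledge, this is the first unconditional result of this kind for a continuum Bose gas that is not exactly solvable. The classical argument of Pitaevskii and Stringari assumes a bound on the density response at non-zero wave numbers. We dispense with this assumption by means of a Lieb--Robinson bound, with velocity $o(\log R)$ on a ring of length $R$, for a regularised Hamiltonian.
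\end{abstract}

\section{Introduction}
Let $N$ bosons with coordinates $z=(x,y)\in\R^{1+2}$ be described by the Hamiltonian
\begin{equation}\label{H}
H_{N,L}=\sum_{j=1}^N\left(-\Delta_j+\tfrac1{\varepsilon^2}V^\perp\big(\tfrac{y_j}{\varepsilon}\big)-\tfrac{E^\perp}{\varepsilon^2}+\Vp\big(\tfrac{x_j}{L}\big)\right)+\sum_{1\le i<j\le N}w(z_i-z_j),
\end{equation}
where $E^\perp$ is the ground state energy of $-\Delta_y+V^\perp$ and $w\ge0$. The potential $V^\perp$ holds the gas in a tube of width $\varepsilon$, and $\Vp$ limits its length to order $L$. Alternatively, the tube may be closed to a ring of circumference $L$. We keep $\varepsilon$ and $w$ fixed and let $N,L\to\infty$ with $N/L\to\varrho$.

Denote by $\Psi_{N,L}$ the ground state and by
$$\gamma_{N,L}:=N\,\Tr_{2,\dots,N}|\Psi_{N,L}\rangle\langle\Psi_{N,L}|$$
its one-particle density matrix. The gas exhibits Bose--Einstein condensation if the largest eigenvalue $\norm{\gamma_{N,L}}$ is of order $N$.

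Condensation is the premise of the derivations of one-dimensional nonlinear Schr\"odinger and Gross--Pitaevskii equations from strongly confined bosons \cite{B,BT}. In the scaling limits considered there, the length of the gas is comparable to the healing length, and in this regime the premise is known for the ground state \cite{LSY}. For long tubes, one expects that zero-point fluctuations of the phase destroy the condensate at any strength of the repulsion \cite{Haldane,PSW}. In Theorem \ref{thm}, we prove that they do. For instance, if $\Vp(u)=u^2$, then
$$\lim_{L\to\infty}\frac{\norm{\gamma_{N,L}}}{N}=0\qquad\text{for every }\varrho>0 .$$
We make no assumption on the size of $w$, $\varepsilon$ or $\varrho$.

Let us explain the difficulty. At positive temperature, condensation in one dimension is excluded by Bogoliubov's inequality \cite{Hohenberg,MW}, which gives no information at zero temperature. Pitaevskii and Stringari \cite{PS} found a substitute based on the uncertainty principle. It excludes condensation \emph{if} the static density response at wave number $k$ stays bounded as $k\to0$. Physically, this limit is the compressibility. Mathematically, convexity of the pressure controls only the response to a constant change of the chemical potential. To pass from $k=0$ to $k\ne0$ by cutting the system into pieces, one would need the energy of a piece of length $1/k$ up to an error of order $k$, whereas every cut costs an energy of order one.

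Our proof uses the finite speed of propagation instead. Suppose that there is a condensate. Finite compressibility then forces the field operator at $k=0$ to carry a definite spectral weight at frequencies below $1/T$, for every $T$ in a large range. This weight is an integral of commutators over times $|t|\le T$. If signals travel at speed $v$, it cannot distinguish $k=0$ from $|k|\ls1/(vT)$. Consequently, each dyadic frequency scale takes up a fraction of order $1/v$ of the particles. On a ring of length $R$ there are of order $\log R$ such scales, which is impossible if $v=o(\log R)$.

For \eqref{H}, neither the velocities nor the local density are bounded. We therefore construct a regularised Hamiltonian which has the same ground state energy up to a small error and obeys a Lieb--Robinson bound with $v=o(\log R)$.
\medskip

Rigorous results on the absence of ground state condensation in clean one-dimensional continuum gases have so far relied on exact solutions. Lenard \cite{Lenard} treated impenetrable point bosons; see \cite{FFGW} for the trapped case and \cite{KKMST} for the form factor approach to integrable models. For general interactions, the energy is understood in dilute limits \cite{LSY,ARS}, but these results do not decide the question. The closest earlier work is the conditional argument \cite{PS}, together with its analogues for spin chains \cite{Shastry,Momoi}. Coleman's theorem \cite{Coleman} is the relativistic counterpart. Watanabe, Katsura and Lee \cite{WKL} gave spin chains with finely tuned parameters whose ground states do break a $U(1)$ symmetry, so an exceptional set of chemical potentials is to be expected in a general theorem. In three dimensions, by contrast, ground state condensation in the thermodynamic limit has recently been established for dilute hard spheres \cite{OAI}.

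Several of our tools have a history. Propagation bounds go back to Lieb and Robinson \cite{LR}. They were proven for anharmonic lattices in \cite{NRSS} and for continuum fermions with smeared interactions in \cite{GNRS,HLS}. Logarithmic cut-offs on the local boson number were used on the lattice in \cite{KS}. The combination of propagation bounds with a filter in time is familiar from proofs of Goldstone's theorem and of exponential clustering \cite{LPW,HK}. The trial state \eqref{Phi0} is of the type used in \cite{HvdL,KT}.

Section \ref{sec:main} contains the assumptions and the result. In Section \ref{sec:proof}, we deduce the theorem from two propositions, whose proofs occupy Section \ref{sec:prop}.

\section{Main Result}\label{sec:main}
The longitudinal coordinate $x$ ranges over $LX$, where $X=\R$ or $X=\R/\mathbb{Z}$. On a ring, $w$ always stands for the sum of its periodic images in $x$. We assume the following:
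\begin{itemize}
\item[A1] \emph{Interaction.} The function $w:\R^3\to[0,\infty)$ is even and continuous, and $w(0)>0$. For every $y$, $w(\cdot,y)$ extends to an entire function. There is $a>0$ such that for every $b>0$,
$$\sup_{x\in\R,\ |s|\le b,\ y\in\R^2}e^{a|x|}\,|w(x+is,y)|<\infty .$$
We choose the unit of length such that $a=1$.
\item[A2] \emph{Confining potential.} $V^\perp:\R^2\to\R$ is locally bounded and tends to $+\infty$ at infinity. The width $\varepsilon>0$ is fixed.
\item[A3] \emph{Longitudinal potential.} $\Vp:X\to[0,\infty)$ is continuous. If $X=\R$, it tends to $+\infty$ at infinity.
\end{itemize}
Under these assumptions, $H_{N,L}$ has a unique ground state. It is positive and symmetric, and it also minimises the energy among all wavefunctions without symmetry.

Let $H_R$ be the Hamiltonian \eqref{H} on the ring of length $R$ with $\Vp=0$. We regard it as an operator on the bosonic Fock space $\cF$ over $\fH:=L^2((\R/R\mathbb{Z})\times\R^2)$, with number operator $\cN$.

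\begin{definition}
Set $E_R(\mu):=\inf\mathrm{spec}(H_R-\mu\cN)$. The \emph{pressure} is
$$P(\mu):=-\lim_{R\to\infty}R^{-1}E_R(\mu).$$
A chemical potential $\mu$ is called \emph{regular} if there is $\kappa>0$ such that
$$P(\mu+\delta)+P(\mu-\delta)-2P(\mu)\le\kappa\delta^2\qquad\text{for all sufficiently small }\delta.$$
\end{definition}

The limit exists by Lemma \ref{lem:cut}. The function $P$ is convex and vanishes for $\mu\le0$. Since a convex function is twice differentiable almost everywhere, \emph{almost every $\mu$ is regular}. At a regular point, the density $P'(\mu)$ exists and, by convexity,
\begin{equation}\label{regular}
P(\mu+\delta)\le P(\mu)+P'(\mu)\delta+\kappa\delta^2\qquad\text{for small }|\delta|.
\end{equation}
In physical terms, regularity means that the compressibility is finite.

\begin{thm}\label{thm}
Assume A1 -- A3. Let $\mu\in\R$ be such that $\mu-\Vp(u)$ is regular for almost every $u\in X$, and set $\varrho:=\int_XP'(\mu-\Vp(u))\d u$. If $L\to\infty$ and $N/L\to\varrho$, then
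\begin{equation}\label{T1}
\lim_{L\to\infty}L^{-1}\norm{\gamma_{N,L}}=0 .
\end{equation}
Moreover, divide $LX$ into intervals $I_i$ of length $R$, of which one may be shorter if $X$ is the circle. Then
\begin{equation}\label{T2}
\lim_{R\to\infty}\limsup_{L\to\infty}\frac1L\sum_i\norm{\one_{I_i}\gamma_{N,L}\one_{I_i}}=0 .
\end{equation}
\end{thm}

\begin{cor}\label{cor}
Assume A1 -- A3.
\begin{itemize}
\item[(a)] Let $X=\R/\mathbb{Z}$ and $\Vp=0$. For every regular $\mu$, hence for almost every $\mu$, there is no condensation at the density $P'(\mu)$.
\item[(b)] Suppose that outside a closed null set, $\Vp$ is $\mathcal{C}^1$ with non-vanishing derivative, as is the case for $\Vp(u)=|u|^s$, $s>0$. Then \eqref{T1} and \eqref{T2} hold for \emph{every} $\varrho>0$.
\end{itemize}
\end{cor}
\begin{proof}
Part (a) is a special case of the theorem. In (b), preimages of null sets under $\Vp$ are null, so every $\mu$ is admissible. Therefore the convex function
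\begin{equation}\label{calP}
\cP(\mu):=\int_XP(\mu-\Vp(u))\d u
\end{equation}
is differentiable everywhere, and $\cP'$ is continuous. It vanishes for $\mu\le0$. Product trial states which are constant in $x$ give $P(\mu)\ge\mu\rho-C\rho^2$ for all $\rho>0$. Hence $\cP'(\mu)\to\infty$ as $\mu\to\infty$, and every $\varrho>0$ is attained.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(a)] A1 is satisfied by Gaussians of any height and width, and by the convolution of a Gaussian with any non-zero, even, bounded, compactly supported $w_0\ge0$. The Fourier transform of $w$ need not be positive.
\item[(b)] Statement \eqref{T2} also excludes that the gas consists of many long condensates with unrelated phases.
\item[(c)] Omitting the variable $y$ from the proof gives the same result for the strictly one-dimensional gas.
\item[(d)] Let us state what we do not prove. A1 excludes hard cores, point interactions and the compactly supported potentials of \cite{B}. Analyticity is used only once, for the momentum tails in Lemma \ref{lem:comparison}. We do not obtain the predicted power law for $\norm{\gamma_{N,L}}$. For the homogeneous gas, we say nothing at densities where the compressibility is infinite, such as a possible range of phase coexistence.
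\end{itemize}
\end{remark}

We write $A\ls B$ if $A\le CB$. Unless indicated otherwise, constants depend only on the fixed potentials, on $\varepsilon$, and on upper bounds for $|\mu|$ and $N/L$.

\section{Proof of the main theorem}\label{sec:proof}
For a state $\Gamma$ on Fock space, let $\gamma_\Gamma$ be its one-particle density matrix, normalised to $\Tr\gamma_\Gamma=\lr{\cN}_\Gamma$. We write $\cN(I)$ for the number of particles with $x\in I$. Cutting the tube costs an energy of order one per cut, so we must control all states within such a distance from the ground state energy.

\begin{definition}
For $\Lambda>0$, let
$$b_R(\mu,\Lambda):=\sup\Big\{R^{-1}\norm{\gamma_\Gamma}:\ \Gamma\text{ a state on }\cF,\ \lr{H_R-\mu\cN}_\Gamma<E_R(\mu)+\Lambda\Big\}.$$
\end{definition}

This function is lower semicontinuous in $\mu$, and $b_R\ls1+\Lambda/R$ by \eqref{Nbound} below. The first proposition is a local density approximation.

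\begin{prop}\label{prop:lda}
In the setting of Theorem \ref{thm}, let $R\ge4$ and $L\ge L_0(R)$. Let $\cI$ be the set of indices of those intervals of length $R$ which meet $\{x:\Vp(x/L)\le\mu+1\}$, and set $\mu_i:=\mu-\inf_{x\in I_i}\Vp(x/L)$. There are states $\Gamma_i$ on $\cF$, $i\in\cI$, such that
$$\lr{\cN}_{\Gamma_i}\ls R,\qquad\norm{\one_{I_i}\gamma_{N,L}\one_{I_i}}\le2\norm{\gamma_{\Gamma_i}}+C,$$
and such that $e_i:=\lr{H_R-\mu_i\cN}_{\Gamma_i}-E_R(\mu_i)\ge0$ satisfies
$$\sum_{i\in\cI}e_i+\sum_{i\notin\cI}\lr{\cN(I_i)}_{\Psi_{N,L}}\ls L/R .$$
\end{prop}

The second proposition is the core of the paper.

\begin{prop}\label{prop:key}
If $\mu$ is regular, then $\lim_{R\to\infty}b_R(\mu,\Lambda)=0$ for every $\Lambda>0$.
\end{prop}

\noindent\emph{Proof of Theorem \ref{thm}.}
Fix $\Lambda$ and $R$. We have $|\cI|\ls L/R$. At most $CL/(R\Lambda)$ indices satisfy $e_i\ge\Lambda$, and each of them has $\norm{\gamma_{\Gamma_i}}\ls R$. Now let $e_i<\Lambda$. For $x\in I_i$, the difference $\mu-\Vp(x/L)-\mu_i$ tends to zero uniformly as $L\to\infty$. For large $L$, the state $\Gamma_i$ is therefore admissible in the definition of $b_R(\mu-\Vp(x/L),\Lambda+1)$, and
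$$\norm{\gamma_{\Gamma_i}}\le\int_{I_i}b_R\big(\mu-\Vp(x/L),\Lambda+1\big)\d x .$$
Summing over $i$, we obtain
$$\limsup_{L\to\infty}\frac1L\sum_i\norm{\one_{I_i}\gamma_{N,L}\one_{I_i}}\ls\frac1\Lambda+\frac1R+\int_{\{\Vp\le\mu+2\}}b_R\big(\mu-\Vp(u),\Lambda+1\big)\d u .$$
By Proposition \ref{prop:key} and dominated convergence, the integral vanishes as $R\to\infty$. Letting $\Lambda\to\infty$ proves \eqref{T2}. Finally, for $\gamma\ge0$ and $\norm\varphi=1$,
$$\norm{\gamma^{1/2}\varphi}\le\sum_i\norm{\gamma^{1/2}\one_{I_i}}\norm{\one_{I_i}\varphi}\le\Big(\sum_i\norm{\one_{I_i}\gamma\one_{I_i}}\Big)^{1/2},$$
so \eqref{T2} implies \eqref{T1}.\qed

\section{Proofs of the propositions}\label{sec:prop}
\subsection{Preliminaries}
Throughout, $|x-x'|$ is the distance on the line or on the ring in question. We set
$$p:=-i\partial_x,\qquad h^\perp:=-\Delta_y+\varepsilon^{-2}\big(V^\perp(y/\varepsilon)-E^\perp\big)\ge0,\qquad W:=\sum_{i<j}w(z_i-z_j),$$
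and
$$\omega_\xi(x):=e^{-|x-\xi|},\qquad m_\xi:=\sum_j\omega_\xi(x_j),\qquad J_\xi:=\{x:|x-\xi|\le\tfrac12\}.$$
Thus $m_\xi$ is a weighted particle number around the point $\xi$.

We now define the regularised Hamiltonian on the ring of length $R$. It depends on a large parameter $n$, which cuts off both the momenta and the local particle numbers. Constants never depend on $n$.

\begin{definition}[Kinetic energy]
Fix a smooth even function $\theta$ with $\theta(p)=p^2$ for $|p|\le2$ and $4\le\theta(p)\le p^2$ for $|p|\ge2$, which is constant for $|p|\ge3$. Let
$$\tau_0(p):=\int_\R n^2\theta\Big(\frac{p+q}n\Big)\frac{e^{-q^2/2}}{\sqrt{2\pi}}\d q-1,\qquad\tau_1(p):=\int_\R(1-\cos pu)\frac{e^{-u^2}}{|u|}\d u,$$
and $\tau:=(1-e^{-n^2})\tau_0+e^{-n^2}\tau_1$.
\end{definition}

The only purpose of $\tau_1$ is to make $\tau$ diverge at infinity.

\begin{definition}[Interaction]
Let $w_\xi(z,z'):=\frac12(\one_{J_\xi}(x)+\one_{J_\xi}(x'))w(z-z')$ and $W_\xi:=\sum_{i<j}w_\xi(z_i,z_j)$. Then $\int W_\xi\d\xi=W$, and by A1 there is $C_1$ with
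$$0\le w_\xi(z,z')\le C_1\omega_\xi(x)\omega_\xi(x'),\qquad W_\xi\le C_1m_\xi^2 .$$
Fix smooth functions $\chi,g:\R\to[0,1]$ such that $\chi=1$ on $(-\infty,1]$, $\chi=0$ on $[2,\infty)$, $g=0$ on $(-\infty,\frac12]$ and $g=1$ on $[\frac34,\infty)$. With $C_2:=1+4C_1\norm{\chi'}_\infty$ and $G(s):=C_2\int_0^sg$, define
$$\tW:=\int\Big(\chi(m_\xi/n)W_\xi+n^2G(m_\xi/n)\Big)\d\xi,\qquad\tH_R:=\sum_j\big(\tau(p_j)+h^\perp_j\big)+\tW .$$
\end{definition}

The term with $G$ prevents the particles from collapsing once the pair interaction has been switched off. Let
$$U_z(z_1,\dots,z_l):=\tW(z,z_1,\dots,z_l)-\tW(z_1,\dots,z_l)$$
be the cost of adding a particle at $z$. With $s_\rho:=(m_\xi+\rho\,\omega_\xi(x))/n$, we have $U_z=\int U_{\xi,z}\d\xi$, where
\begin{equation}\label{U}
U_{\xi,z}=\chi(s_1)\sum_jw_\xi(z,z_j)+\omega_\xi(x)\int_0^1\Big(n^{-1}\chi'(s_\rho)W_\xi+C_2n\,g(s_\rho)\Big)\d\rho .
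\end{equation}

\begin{lem}\label{lem:reg}
For sufficiently large $n$ and some $c>0$, the following holds.
\begin{itemize}
\item[(a)] $-1\le\tau(p)\le p^2$, and $\tau(p)\to\infty$ as $|p|\to\infty$. Further, $\tau(p)\ge cn^2$ for $|p|\ge n/3$, and $p^2-\tau(p)\ls e^{-cn^2}$ for $|p|\le n+1$.
\item[(b)] $\tau(p)=\tau(0)+\int(1-\cos pu)k(u)\d u$ with $k$ even and $\int|k(u)||u|^je^{2|u|}\d u\ls n^{2-j}$ for $j=1,2$.
\item[(c)] $\tW=W$ on configurations with $\sup_\xi m_\xi\le n/2$.
\item[(d)] $0\le U_z\ls n$, hence $0\le\tW\ls n\cN$. Moreover, $U_z\ge\sum_{j\in S}w(z-z_j)$ for every set $S$ of at most $n/C_1$ particles.
\end{itemize}
\end{lem}
\begin{proof}
For (a), note that $\tau_0$ would equal $p^2$ if $\theta(p)$ were replaced by $p^2$, and that $0\le\tau_1\le p^2/2$ grows logarithmically. For $|p|\le n+1$, only $|q|\ge n-1$ contributes to $p^2-\tau_0$. For $|p|\ge n/3$, the integrand is at least $n^2/9$ on a set of Gaussian measure $\frac12$.

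For (b), the kernel of $\tau_0$ is $n^3\Theta(nu)e^{-u^2/2}$ with a fixed Schwartz function $\Theta$, because $\theta$ is constant outside a compact set. Part (c) is immediate.

For (d), observe that $\chi'(s_\rho)\ne0$ implies $g(s_\rho)=1$ and $W_\xi\le4C_1n^2$. By the choice of $C_2$, the integrand in \eqref{U} lies between $n\,g(s_\rho)$ and $Cn$. If $\chi(s_1)<1$, then $g(s_\rho)=1$ for all $\rho$. Hence
$$\min\Big\{\sum_jw_\xi(z,z_j),\ n\,\omega_\xi(x)\Big\}\le U_{\xi,z}\ls n\,\omega_\xi(x).$$
For $|S|\le n/C_1$, the minimum is at least $\sum_{j\in S}w_\xi(z,z_j)$. Now integrate over $\xi$.
\end{proof}

\subsection{A priori estimate of the local particle number}
In this section, $H^\sharp$ is either $\tH_R$ or the Hamiltonian \eqref{H} on Fock space, on the line or on a ring of length at least $4$. Its interaction is denoted by $W^\sharp$.

Let $A>0$, and let $S$ be a set of particles whose $x$-coordinates lie in an interval of length $\ell\ge1$. We claim that for $n\ge n_A$,
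\begin{equation}\label{stability}
\text{(one-body energy of $S$)}+W^\sharp(\text{all particles})-W^\sharp(\text{particles not in }S)\ \ge\ A|S|-C_A\ell .
\end{equation}
Indeed, let $A'>0$. By A2, the one-body operator is at least $A'\one_{|y|>r}-C$ for some $r=r(A')$. Cover the part $|y|\le r$ of the tube over the interval by $C_r\ell$ sets within each of which $w(z-z')\ge w(0)/2$. Now add the particles of $S$ one at a time. By Lemma \ref{lem:reg}d, no step lowers $W^\sharp$, and a particle entering a set that already contains $\lceil2A'/w(0)\rceil$ particles raises it by at least $A'$. This gives \eqref{stability} with $A=A'-C$.

Taking for $S$ all particles on the ring of length $R$, we find $H^\sharp\ge A\cN-C_AR$. Consequently, $H_R-\mu\cN$ and $\tH_R-\mu\cN$ have compact resolvent. With $\tE_R(\mu):=\inf\mathrm{spec}(\tH_R-\mu\cN)\le0$, the operators
$$\cK:=H_R-\mu\cN-E_R(\mu)\ge0,\qquad\tK:=\tH_R-\mu\cN-\tE_R(\mu)\ge0$$
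satisfy
\begin{equation}\label{Nbound}
\cN\le\cK+C_3R,\qquad\cN\le\tK+C_3R .
\end{equation}

\begin{lem}\label{lem:number}
Let $\cK^\sharp=H^\sharp-\mu\cN-\mathrm{const}$ be non-negative on all sectors with at most $l$ particles. Let $\Psi$ be a normalised $l$-particle vector in the spectral subspace $\{\cK^\sharp\le\Lambda\}$. Then, for every $s>0$ and for $n\ge n_s$,
$$\sup_\xi\lr{\Psi,e^{sm_\xi}\Psi}\le C_{s,\Lambda}.$$
\end{lem}
\begin{proof}
We use IMS localisation and an Agmon estimate. For a real Lipschitz multiplier $F$, Lemma \ref{lem:reg}b gives the one-body identity
\begin{equation}\label{IMS}
\lr{F\psi,\tau F\psi}-\Re\lr{F^2\psi,\tau\psi}=\tfrac12\iint k(u)\big(F(x+u)-F(x)\big)^2\,\Re\,\overline{\psi(x)}\psi(x+u)\d u\d x .
\end{equation}
For $p^2$ in place of $\tau$, the right-hand side is $\norm{F'\psi}^2$ as usual.

\emph{A local lower bound.} Choose smooth $\zeta_1,\zeta_2$ with $\zeta_1^2+\zeta_2^2=1$, where $\zeta_1=1$ on $J_\xi$ and $\zeta_1(x)=0$ for $|x-\xi|\ge1$. For $S\subseteq\{1,\dots,l\}$, let $\zeta_S:=\prod_{j\in S}\zeta_1(x_j)\prod_{j\notin S}\zeta_2(x_j)$. We have $|\zeta_i(x+u)-\zeta_i(x)|^2\ls u^2e^{2|u|}\omega_\xi(x)^2$. Hence \eqref{IMS} and Schur's test yield
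$$\cK^\sharp\ge\sum_S\zeta_S\cK^\sharp\zeta_S-C\sum_j\omega_\xi(x_j)^2 .$$
In the term $S$, the particles outside $S$, together with the constant, contribute a non-negative amount by assumption. The remainder is bounded below by \eqref{stability}. Since $\sum_S\zeta_S^2|S|\ge\cN(J_\xi)$, we obtain for every $A$
$$\cK^\sharp\ge A\,\cN(J_\xi)-C\sum_j\omega_\xi(x_j)^2-C_A ,$$
with $C$ independent of $A$. We integrate this against $\omega_{\xi_0}(\xi)\d\xi$ and use $\int\omega_{\xi_0}(\xi)\omega_\xi(x)^2\d\xi\ls\omega_{\xi_0}(x)$. After renaming $A$ and $\xi_0$, this gives
\begin{equation}\label{local}
\cK^\sharp\ge A\,m_\xi-C_A\qquad\text{on the $l$-particle sector, for every $A$ and }n\ge n_A .
\end{equation}

\emph{Exponential moments.} Let $F:=e^{sm_\xi/2}$, which is bounded on the sector. Let $M$ be the supremum of $\norm{F\Psi}$ over all $\Psi$ as in the lemma. If one particle moves from $x$ to $x+u$, the values $F,F_u$ before and after the move satisfy
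$$(F_u-F)^2\le C_su^2e^{|u|}\omega_\xi(x)\omega_\xi(x+u)FF_u .$$
The vector $\cK^\sharp\Psi$ lies in the same spectral subspace and has norm at most $\Lambda$. Therefore \eqref{IMS} implies
$$\lr{F\Psi,\cK^\sharp F\Psi}\le\Re\lr{F\Psi,F\cK^\sharp\Psi}+C_s\lr{F\Psi,m_\xi F\Psi}\le\Lambda M^2+C_s\lr{F\Psi,m_\xi F\Psi}.$$
By \eqref{local} with $A=C_s+1$, we get $\lr{F\Psi,m_\xi F\Psi}\le(C_A+\Lambda)M^2$. Splitting at $m_\xi=m_0:=2(C_A+\Lambda)$ gives $\norm{F\Psi}^2\le e^{sm_0}+M^2/2$. Hence $M^2\le2e^{sm_0}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lda}}
Call a state \emph{tame} if $\sup_\xi\lr{\cN(J_\xi)^2}\ls1$. By Lemma \ref{lem:number}, ground states of $H_R-\mu\cN$ with a definite particle number are tame.

The same is true for $\Psi_{N,L}$ if $N\ls L$. To see this, let $\mathsf E_l$ be the ground state energy of $H_{l,L}$. Adding a particle in the transverse ground state, spread smoothly over a length of order $L$, shows that
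\begin{equation}\label{increments}
0\le\mathsf E_l-\mathsf E_{l-1}\le\mu_*\ls1\qquad\text{for }l\ls L .
\end{equation}
Hence Lemma \ref{lem:number} applies to $H-\mathsf E_N-\mu_*(\cN-N)$.

For an interval $I$ with $|I|\ge4$, choose a smooth cut-off $0\le\zeta\le\one_I$ which equals $1$ at distance at least $1$ from the endpoints and has $|\zeta''|\ls1$. The restriction $\Gamma_I$ of a state $\Gamma$ is the Fock space state with reduced density matrices $\zeta^{\otimes k}\gamma^{(k)}_\Gamma\zeta^{\otimes k}$; see \cite{Lewin}. We also define the local energy
$$\mathcal E_I(\Gamma):=\Tr\big[(p\one_Ip+\one_Ih^\perp)\gamma_\Gamma\big]+\tfrac12\Big\langle\sum_{i\ne j}\one_I(x_i)w(z_i-z_j)\Big\rangle_\Gamma\ge0,$$
which is additive in $I$.

\begin{lem}\label{lem:cut}
\begin{itemize}
\item[(a)] Let $\Gamma$ be tame. Place $\Gamma_I$ on the line or on a ring of length at least $|I|$, without longitudinal potential. Then $\lr{H-\mu\cN}_{\Gamma_I}\le\mathcal E_I(\Gamma)-\mu\lr{\cN(I)}_\Gamma+C$.
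\item[(b)] In a tensor product of such restrictions, placed in disjoint intervals, the interaction energy between different factors is at most $C$ times the number of intervals.
\item[(c)] The pressure exists, and $|E_R(\mu)+RP(\mu)|\ls1$ for $R\ge4$.
\end{itemize}
\end{lem}
\begin{proof}
For (a), the kinetic energy is handled by $\int|(\zeta\psi)'|^2=\int\zeta^2|\psi'|^2-\int\zeta\zeta''|\psi|^2$. The cut-off does not increase the transverse energy or the interaction, and it changes $\lr{\cN(I)}$ by at most $C$. On a ring, the additional periodic images of $w$ are bounded by $Ce^{-d(x)-d(x')}$, where $d$ is the distance to the endpoints of $I$. Their expectation is bounded because $\Gamma$ is tame. Part (b) follows from the exponential decay of $w$ and the bound on the local densities.

For (c), cutting a ground state on the ring of length $R+R'$ into two pieces gives $E_R+E_{R'}\le E_{R+R'}+C$ by (a). Conversely, cut open the ground states on the rings of lengths $R$ and $R'$ and place them side by side. By (a) and (b), $E_{R+R'}\le E_R+E_{R'}+C$. Since $|E_R|\ls R$, this almost additivity implies (c).
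\end{proof}

Now let $\mu$ be arbitrary for the moment and $N\ls L$. Let $\Gamma_i$ be the restriction of $\Psi_{N,L}$ to $I_i$, placed on the ring of length $R$. Tameness gives $\lr{\cN}_{\Gamma_i}\ls R$ and
$$\norm{\one_{I_i}\gamma_{N,L}\one_{I_i}}\le2\norm{\zeta\gamma_{N,L}\zeta}+2\Tr\big[(\one_{I_i}-\zeta)^2\gamma_{N,L}\big]\le2\norm{\gamma_{\Gamma_i}}+C .$$
On the intervals with $i\notin\cI$, we have $\Vp-\mu\ge1$. The only exception is the short interval, whose contribution is $O(R)$. Further, $\sum_{i\in\cI}RP(\mu_i)=L\cP(\mu)+o(L)$ with $\cP$ from \eqref{calP}. By Lemma \ref{lem:cut}a and c,
\begin{equation}\label{lda}
\mathsf E_N-\mu N\ge-L\cP(\mu)+\sum_{i\in\cI}e_i+\sum_{i\notin\cI}\lr{\cN(I_i)}-CL/R-o(L).
\end{equation}

For an upper bound, place in each $I_i$, $i\in\cI$, a ground state of $H_R-\mu_i\cN$ which has been cut open. By Lemma \ref{lem:cut}, $\min_l(\mathsf E_l-\mu l)\le-L\cP(\mu)+CL/R+o(L)$. A minimising $l=l_L$ satisfies $l_L\ls L$ by \eqref{stability} and A3, so \eqref{lda} applies to it. As $R$ is arbitrary,
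$$-L^{-1}\min_l(\mathsf E_l-\mu l)\longrightarrow\cP(\mu)\qquad\text{for every }\mu .$$
The left-hand side is convex in $\mu$, with subgradient $l_L/L$.

At the value $\mu$ of Theorem \ref{thm}, $\cP$ is differentiable with $\cP'(\mu)=\varrho$. Hence $l_L=N+o(L)$, and \eqref{increments} gives $\mathsf E_N-\mu N=-L\cP(\mu)+o(L)$. Inserting this into \eqref{lda} completes the proof.\qed

\subsection{Comparison with the regularised Hamiltonian}
From now on, we fix $\eta\in(0,1)$ and set
$$n:=\eta\log R .$$

\begin{lem}\label{lem:comparison}
Let $|\mu|\le\overline\mu$ and $R\ge R_0(\eta,\Lambda,\overline\mu)$. Then $|\tE_R(\mu)-E_R(\mu)|\le1$. If $\Psi$ is normalised, has a definite particle number and lies in the spectral subspace $\{\cK\le\Lambda\}$, then $\lr{\Psi,\tK\Psi}\le\Lambda+2$.
\end{lem}
\begin{proof}
Let $\Phi$ be a normalised ground state of $\tK$ with a definite particle number $l$. By \eqref{Nbound}, both $\Psi$ and $\Phi$ contain $O(R)$ particles. Define the event
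$$\mathcal B:=\Big\{\sup_\xi m_\xi>\tfrac n2-1\Big\}.$$
We have $m_\xi\le e\,m_{\xi'}$ for $|\xi-\xi'|\le1$. Thus Lemma \ref{lem:number} with $s=100/\eta$ and a union bound give
\begin{equation}\label{bad}
\norm{\one_{\mathcal B}\Psi},\ \norm{\one_{\mathcal B}\Phi}\le R^{-5}.
\end{equation}
On these sectors, $|W-\tW|\ls R^2\one_{\mathcal B}$. Since $\tau\le p^2$, it follows that $\lr{\Psi,\tH_R\Psi}\le\lr{\Psi,H_R\Psi}+1$. In particular, $\tE_R\le E_R+1$. It remains to prove $E_R\le\tE_R+1$, and we may assume $l\ge1$.

\emph{Momentum tails.} Singling out the first particle, we write
$$\tK=\tK_{2,\dots,l}+h_1^\perp+\tau(p_1)-\mu+U_{z_1},\qquad\tK_{2,\dots,l}+h_1^\perp\ge0 .$$
Let $U^{\mathrm{an}}$ be $U_{z_1}$ multiplied by the indicator function of the event that the particles $2,\dots,l$ satisfy $\sup_\xi m_\xi\le\frac n2-1$. By \eqref{bad} and Lemma \ref{lem:reg}d,
$$\norm{(U_{z_1}-U^{\mathrm{an}})\Phi}\ls nR^{-5}.$$
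On that event, $U^{\mathrm{an}}=\sum_{j\ge2}w(z_1-z_j)$. By A1, $U^{\mathrm{an}}$ is therefore entire in $x_1$, and it is bounded by $C_bn$ for $|\Im x_1|\le2b$. Let $\Pi_j:=\one(j\le p_1<j+1)$ for $j\in\mathbb Z$. Conjugation with $e^{\pm2bp_1}$ shifts $x_1$ by $\mp2ib$, which shows that
$$\norm{\Pi_jU^{\mathrm{an}}\Pi_{j'}}\le C_bn\,e^{-2b|j-j'|}.$$
Set $\alpha_j:=\norm{\Pi_j\Phi}$ and test $\tK\Phi=0$ with $\Pi_j\Phi$. For $|j|\ge n/2$, Lemma \ref{lem:reg}a gives
$$cn^2\alpha_j\le C_bn\sum_{j'}e^{-2b|j-j'|}\alpha_{j'}+\norm{\Pi_j(U_{z_1}-U^{\mathrm{an}})\Phi}.$$
The bounded weights $\mathsf g_j:=e^{b\min\{|j|,n\}}$ satisfy $\mathsf g_j\le e^{b|j-j'|}\mathsf g_{j'}$. Hence
$$\norm{\mathsf g\alpha}_{\ell^2}\le e^{bn/2}+C_bn^{-1}\norm{\mathsf g\alpha}_{\ell^2}+Ce^{bn}R^{-5}.$$
We choose $b=10/\eta$. For large $R$, the middle term can be absorbed, and
$$\norm{\one(|p_1|>n+1)\Phi}\le e^{-bn}\norm{\mathsf g\alpha}_{\ell^2}\ls R^{-5}.$$

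\emph{The trial state.} Let $\Pi:=\prod_{j=1}^l\one(|p_j|\le n+1)$. Then $\norm{(1-\Pi)\Phi}\ls R^{-4}$. Since $\Pi$ commutes with $\tK-\tW$,
$$\lr{\Pi\Phi,\tK\Pi\Phi}=-\lr{\Pi\Phi,\tW(1-\Pi)\Phi}\ls R^{-2}.$$
Moreover, by Lemma \ref{lem:reg}a and \eqref{bad},
$$\lr{\Pi\Phi,(H_R-\tH_R)\Pi\Phi}\ls Re^{-cn^2}+R^2\norm{\one_{\mathcal B}\Pi\Phi}^2\longrightarrow0 .$$
Thus $E_R\le\tE_R+1$ for large $R$.
\end{proof}

\subsection{The propagation bound}
We regard the annihilation operators $a=(a_z)_z$ as a single operator from $D(\cN^{1/2})\subset\cF$ to $\fH\otimes\cF$. For an operator $B$ on $\cF$, we write $[a,B]:=aB-(1\otimes B)a$, and likewise for other operators from $\cF$ to $\fH\otimes\cF$.

Let $\mathcal A$ be the set of bounded $B$ such that $B$ and $B^*$ preserve $D(\cN^{1/2})$ and have bounded commutators with $a$. It is a Banach algebra with the norm $\norm B+\max\{\norm{[a,B]},\norm{[a,B^*]}\}$. We measure how strongly $B\in\mathcal A$ acts near $\xi$ by
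$$c_\xi(B):=\max\big\{\norm{\sqrt{\omega_\xi}\,[a,B]},\ \norm{\sqrt{\omega_\xi}\,[a,B^*]}\big\}.$$
For $f\in\fH$, let $Y(f):=a^*(f)-a(f)$. The Weyl operator $e^{sY(f)}$, $s\in\R$, belongs to $\mathcal A$, and
\begin{equation}\label{Weyl}
c_\xi(e^{sY(f)})=|s|\,\norm{\sqrt{\omega_\xi}f}.
\end{equation}

Define $D_{\xi,z}:=U_{\xi,z}/\omega_\xi(x)-C_2n$. By \eqref{U}, this multiplication operator vanishes where $m_\xi\ge2n$. With the constant $U_\infty:=C_2n\int\omega_\xi(x)\d\xi$, we have
\begin{equation}\label{force}
[a_z,\tW]=U_za_z=U_\infty a_z+\int\sqrt{\omega_\xi(x)}\,M_{\xi,z}\d\xi,\qquad M_{\xi,z}:=\sqrt{\omega_\xi(x)}\,D_{\xi,z}\,a_z .
\end{equation}
The next lemma says that this nonlinearity has a Lipschitz constant of order $n$. A bound by its norm, which is of order $n^{3/2}$, would not suffice.

\begin{lem}\label{lem:lipschitz}
The operator $M_\xi=(M_{\xi,z})_z:\cF\to\fH\otimes\cF$ is bounded, and $\norm{[M_\xi,B]}\ls n\,c_\xi(B)$ for all $B\in\mathcal A$.
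\end{lem}
\begin{proof}
We drop the index $\xi$ and abbreviate $c:=c_\xi(B)$. Let $\mathsf b:=\sqrt\omega\,a$, so that $\mathsf b^*\mathsf b=m$. With $Q:=(1+m/n)^{-1}$, we have $\norm{\mathsf bQ^{1/2}}\le\sqrt n$. From $[m,B]=\mathsf b^*[\mathsf b,B]-[\mathsf b,B^*]^*\mathsf b$, we conclude that
$$\norm{Q^{1/2}[m,B]Q^{1/2}}\le2\sqrt n\,c .$$
The resolvent identity then gives $\norm{Q^{-1/2}[Q,B]Q^{-1/2}}\le2c/\sqrt n$.

Let $\psi\in\mathcal C_c^\infty(\R)$, and write $\psi(m/n)=Q\,\psi_1(m/n)\,Q$ with $\psi_1(s)=(1+s)^2\psi(s)$. We represent $\psi_1$ by its Fourier integral and use Duhamel's formula for $[e^{ism/n},B]$. Since $Q$ commutes with $m$, this yields $\norm{Q^{1/2}[\psi_1(m/n),B]Q^{1/2}}\le C_\psi c/\sqrt n$. By Leibniz' rule,
\begin{equation}\label{cutoff}
\norm{Q^{-1/2}[\psi(m/n),B]Q^{-1/2}}\le C_\psi\,c/\sqrt n ,
\end{equation}
where $C_\psi$ depends only on the support of $\psi$ and on finitely many of its derivatives.

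Now fix $\psi$ with $\psi=1$ on $[0,3]$, and set $\beta:=\mathsf b\,\psi(m/n)$. By \eqref{cutoff},
\begin{equation}\label{beta}
\norm\beta\ls\sqrt n,\qquad\norm{[\beta,B]}+\norm{[\beta^*,B]}\ls c .
\end{equation}
The function $r(z,z'):=w_\xi(z,z')/(\omega(x)\omega(x'))$ is bounded by $C_1$. On the subspace $\{m\le2n\}$, we have
$$\frac1{\omega(x)}\sum_jw_\xi(z,z_j)=\beta^*r(z,\cdot)\beta,\qquad W_\xi=\tfrac12\beta^*(1\otimes\beta)^*\,r\,(1\otimes\beta)\beta .$$
By \eqref{beta}, the right-hand sides have norms of order $n$ and $n^2$. Their commutators with $B$ are of order $n^{1/2}c$ and $n^{3/2}c$, respectively.

In \eqref{U}, these two operators are multiplied by $\chi(s_1)$ and $n^{-1}\chi'(s_\rho)$, which vanish for $m>2n$. The remaining term of $D_z$ is $C_2n(g(s_\rho)-1)$. The three functions $\chi(s_1)$, $\chi'(s_\rho)$ and $g(s_\rho)-1$ are of the form $\psi(m/n)$, with $C_\psi$ uniform in $z$ and $\rho$. Hence
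$$\sup_z\norm{D_z}\ls n,\qquad\sup_z\norm{[D_z,B]}\ls\sqrt n\,c .$$
Finally, $a_z$ lowers $m$ by at most one, so $M_z=D_z\beta_z$. Therefore $[M_z,B]=D_z[\beta_z,B]+[D_z,B]\beta_z$, and the lemma follows from \eqref{beta}.
\end{proof}

We partition the ring into \emph{cells}, i.e., intervals with lengths between $1$ and $2$.

\begin{lem}\label{lem:LR}
Let $\cL=\tH_R-\mu'\cN-a(f_0)-a^*(f_0)+\mathrm{const}$ with arbitrary $\mu'\in\R$ and $f_0\in\fH$, and write $B(t):=e^{it\cL}Be^{-it\cL}$.
\begin{itemize}
\item[(a)] If $f_1,f_2\in\fH$ are supported over cells at distance $d$, then, as forms on $D(\cN^{1/2})$,
$$\norm{[Y(f_1)(t),Y(f_2)]}\ls\norm{f_1}\norm{f_2}\,e^{C_4n|t|-d/4}.$$
\item[(b)] If $|\mu'|\ls1$ and $f$ is in the form domain of $\tau+h^\perp$, then $[[a(f),\cL],a^*(f)]$ and $[[a(f),\cL],a(f)]$ are bounded in norm by $\lr{f,(\tau+h^\perp+1)f}+Cn\norm f^2$.
\end{itemize}
\end{lem}
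\begin{proof}
(a) Let $h:=\tau(p)+h^\perp+U_\infty-\mu'$. Then $\cL$ is the sum of the quadratic operator $\d\Gamma(h)-a(f_0)-a^*(f_0)+\mathrm{const}$ and of $\tW-U_\infty\cN$. The latter is bounded, because $G(s)-C_2s$ is bounded for $s\ge0$, and it belongs to $\mathcal A$ by \eqref{force}. The quadratic dynamics acts isometrically on $\mathcal A$. By the Dyson series, $B(t)\in\mathcal A$ for $B\in\mathcal A$, with a norm that is locally bounded in $t$. This justifies the use of Gr\"onwall's lemma below.

By \eqref{force}, the Heisenberg equation has the integral form
\begin{equation}\label{Duhamel}
a(t)=e^{-ith}a-i\int_0^te^{-i(t-s)h}\Big(\int\sqrt{\omega_{\xi'}}\,M_{\xi'}(s)\d\xi'-f_0\Big)\d s ,
\end{equation}
where $h$ acts on the factor $\fH$. The operator $\omega_\xi^{1/2}h\,\omega_\xi^{-1/2}-h$ has a kernel bounded by $|k(u)|(e^{|u|/2}-1)$. By Lemma \ref{lem:reg}b, its norm is at most $Cn$, so
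$$\norm{\omega_\xi^{1/2}e^{-ith}\omega_\xi^{-1/2}}\le e^{Cn|t|}.$$
We take the commutator of \eqref{Duhamel} with $B$ and with $B^*$; the term $f_0$ drops out. Set $c_\xi(t):=c_\xi(B(-t))$. We apply Lemma \ref{lem:lipschitz} to $B(-s)$ and use $\sqrt{\omega_\xi\omega_{\xi'}}\le e^{-|\xi-\xi'|/2}$. For $t\ge0$, this gives
$$c_\xi(t)\le e^{Cnt}c_\xi(0)+Cn\int_0^te^{Cn(t-s)}\int e^{-|\xi-\xi'|/2}c_{\xi'}(s)\d\xi'\d s .$$
Fix a point $\xi_0$ in the cell of $f_2$. Gr\"onwall's lemma for $\sup_\xi e^{|\xi-\xi_0|/4}c_\xi(t)$ shows that this quantity grows at most by the factor $e^{C_4nt}$. Negative times are treated alike. Now choose $B=e^{sY(f_2)}$ and $\xi$ in the cell of $f_1$. By \eqref{Weyl},
$$\norm{[Y(f_1)(t),e^{sY(f_2)}]}\ls|s|\norm{f_1}\norm{f_2}e^{C_4n|t|-d/4}.$$
Differentiation at $s=0$ proves (a).

(b) By \eqref{force}, $[a(f),\cL]=a(hf)+\int\lr{\sqrt{\omega_\xi}f,M_\xi}_\fH\d\xi-\lr{f,f_0}$. We apply Lemma \ref{lem:lipschitz} to the Weyl operators of $f$ and $if$ and differentiate. This shows that the commutators of $M_\xi$ with $a(f)$ and $a^*(f)$ are bounded by $Cn\norm{\sqrt{\omega_\xi}f}$. The claim follows from $\int\norm{\sqrt{\omega_\xi}f}^2\d\xi\ls\norm f^2$ and $U_\infty\ls n$.
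\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
Suppose that the proposition is false. Then there are $\alpha>0$, a sequence $R\to\infty$ and states $\Gamma$ with $\lr\cK_\Gamma\le\Lambda$ and $\norm{\gamma_\Gamma}\ge\alpha R$. In this section, constants may depend on $\mu$, $\kappa$, $\alpha$ and $\Lambda$, but \emph{not on $\eta$}. We always take $R$ large, depending on $\eta$.

\subsubsection{A state with broken gauge symmetry}
Let $\varphi$ be a normalised eigenvector of $\gamma_\Gamma$ for its largest eigenvalue, and let $\Pi:=\one(\cK\le\Lambda_1)$ with $\Lambda_1:=8C_3\Lambda/\alpha$. We have
$$a^*(\varphi)a(\varphi)\le2\,\Pi a^*(\varphi)a(\varphi)\Pi+2(1-\Pi)\cN .$$
By \eqref{Nbound}, $\lr{(1-\Pi)\cN}_\Gamma\le\Lambda+C_3R\Lambda/\Lambda_1\le\alpha R/4$. Hence the range of $\Pi$ contains a unit vector with a definite particle number in which the occupation of $\varphi$ is at least $\alpha R/4$.

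By Lemma \ref{lem:comparison}, this vector has $\tK$-energy at most $\Lambda_1+2$. We repeat the selection with $\tK$ in place of $\cK$. This produces a unit vector $\Psi$ with a definite particle number of order $R$, which lies in the spectral subspace $\{\tK\le C\}$ and satisfies
$$N_0:=\norm{\gamma_\Psi}\ge\alpha R/16 .$$

Let $f$ be a corresponding eigenvector of $\gamma_\Psi$, normalised to $\norm f^2=N_0$. Then $|f\rangle\langle f|\le\gamma_\Psi$ and $\norm{a(f)\Psi}=N_0$. For a cell $C_j$, let $f_j:=\one_{C_j}f$. Lemma \ref{lem:number} and the bound $\lr{\Psi,\tH_R\Psi}\ls R$ imply
\begin{equation}\label{f}
\norm{f_j}\ls1,\qquad\norm f^2\ls R,\qquad\lr{f,(\tau+h^\perp+1)f}\ls R .
\end{equation}
Abbreviating $a_f:=a(f)$, we have the identity
$$\lr{a_f\Psi,\tK a_f\Psi}+\lr{a_f^*\Psi,\tK a_f^*\Psi}=\lr{\Psi,[[a_f,\tK],a_f^*]\Psi}+\Re\lr{\tK\Psi,(a_fa_f^*+a_f^*a_f)\Psi}.$$
By Lemma \ref{lem:LR}b and \eqref{f}, the right-hand side is at most $C(nR+R^2)\ls N_0^2$. With $A:=a(f)+a^*(f)$, the unit vector
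\begin{equation}\label{Phi0}
\Phi_0:=2^{-1/2}\big(\Psi+N_0^{-1}a(f)\Psi\big)
\end{equation}
therefore satisfies
\begin{equation}\label{broken}
\lr{\Phi_0,\tK\Phi_0}\le C_5,\qquad\lr{\Phi_0,A\Phi_0}=N_0\ge\alpha R/16 .
\end{equation}

\subsubsection{A ground state with bounded compressibility}
Let $\widehat\cN:=\cN-RP'(\mu)$. Combining \eqref{regular} with Lemmas \ref{lem:cut}c and \ref{lem:comparison}, we find $\delta_0>0$ such that
\begin{equation}\label{compress}
\tK-\delta\widehat\cN\ge-\kappa R\delta^2-C_6\qquad\text{for }|\delta|\le2\delta_0 .
\end{equation}
This is the only place where the regularity of $\mu$ enters. We now add a weak symmetry-breaking field of strength
$$\sigma:=\lambda/R,\qquad\lambda:=16(C_5+C_6+2)/\alpha,$$
and define $F(\delta):=\inf\mathrm{spec}(\tK-\delta\widehat\cN-\sigma A)$. By \eqref{broken},
\begin{equation}\label{F0}
F(0)\le-C_6-2 .
\end{equation}
On the other hand, $\sigma A\ls1+\cN/R$ by \eqref{f}. Thus \eqref{compress}, with $\delta$ shifted by $C/R$, gives $F(\delta)\ge-\kappa R\delta^2-C$ for $|\delta|\le\delta_0$.

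Let $\delta_*$ minimise $F(\delta)+2\kappa R\delta^2$ on $[-\delta_0,\delta_0]$. The last two bounds imply $R\delta_*^2\ls1$, so $\delta_*$ is an interior point. The operator
$$\cL:=\tK-\delta_*\widehat\cN-\sigma A-F(\delta_*)\ge0$$
has compact resolvent. Let $\Phi$ be a normalised ground state of $\cL$, and write $\lr\cdot$ for expectations in $\Phi$. By \eqref{F0}, the choice of $\delta_*$ and \eqref{compress},
$$-C_6-2\ge F(\delta_*)+2\kappa R\delta_*^2\ge-C_6-\sigma\lr A .$$
Hence
\begin{equation}\label{order}
\sigma\lr A\ge2 .
\end{equation}

For small $|\delta|$, the minimality of $\delta_*$ gives
$$\cL-\delta\widehat\cN\ge F(\delta_*+\delta)-F(\delta_*)\ge-4\kappa R\delta_*\delta-2\kappa R\delta^2 .$$
Taking the expectation in $\Phi$ and letting $\delta\to0$ from both sides, we find $\lr{\widehat\cN}=4\kappa R\delta_*$. In particular, $\lr\cN\ls R$, and
$$\cL-\delta(\cN-\lr\cN)\ge-2\kappa R\delta^2 .$$
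We test this inequality with $\Phi+\delta\Xi$, for $\Xi$ in the form domain of $\cL$. To second order in $\delta$, it says
\begin{equation}\label{suscept}
2\Re\lr{\Xi,(\cN-\lr\cN)\Phi}-\lr{\Xi,\cL\Xi}\le2\kappa R .
\end{equation}

\subsubsection{Lower bound for the spectral weight}
Let $\nu$ be the spectral measure of $\cL$ in the vector $(\cN-\lr\cN)\Phi$, and let $Y:=Y(f)$. Only the field breaks the conservation of $\cN$, hence
$$\cL\cN\Phi=[\cL,\cN]\Phi=\sigma Y\Phi .$$
It follows that the spectral measure of $Y\Phi$ is $\sigma^{-2}E^2\d\nu(E)$. We know three moments of $\nu$:
\begin{equation}\label{moments}
\int E^{-1}\d\nu\le2\kappa R,\qquad\int E\d\nu\ge1,\qquad\int E^3\d\nu\ls\frac nR .
\end{equation}
The first bound is \eqref{suscept}, optimised over $\Xi$. The second follows from \eqref{order}, because
$$\lr{\cN\Phi,\cL\cN\Phi}=\tfrac\sigma2\lr{[\cN,Y]}=\tfrac\sigma2\lr A .$$
The third moment equals $\frac12\sigma^2\lr{[Y^*,[\cL,Y]]}$, which is at most $C\sigma^2nR$ by Lemma \ref{lem:LR}b and \eqref{f}.

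Let $E_*^2:=1/(8\kappa R)$ and $T\le R^{1/3}$. By \eqref{moments}, the region $E<E_*$ contributes at most $\frac14$ to $\int E\d\nu$. The region $E>1/T$ contributes at most $CT^2n/R\le\frac14$. Thus
\begin{equation}\label{window}
\int_{E_*\le E\le1/T}E\d\nu\ge\tfrac12 .
\end{equation}

Choose an even function $0\le\vartheta\in\mathcal C_c^\infty(-\frac12,\frac12)$ with $\int\vartheta=1$, and define
$$q(E):=E\Big(\int\vartheta(s)\cos(Es)\d s\Big)^2,\qquad S_T:=\lr{Y\Phi,q(T\cL)Y\Phi}.$$
Then $q\ge0$ on $[0,\infty)$ and $q(E)\ge E/4$ on $[0,1]$. By \eqref{window},
\begin{equation}\label{lower}
S_T\ge\frac T{4\sigma^2}\int_{E_*\le E\le1/T}E^3\d\nu\ge\frac{TE_*^2}{8\sigma^2}=\frac{TR}{64\kappa\lambda^2}.
\end{equation}

\subsubsection{Upper bound for the spectral weight}
The function $q$ is odd and of Schwartz class, and its Fourier transform is supported in $[-1,1]$. Hence $q(E)=\int_{-1}^1\tilde q(s)\sin(Es)\d s$ with a smooth, odd, real function $\tilde q$. Decompose $Y=\sum_jY_j$ with $Y_j:=Y(f_j)$, and set
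$$S_T^{jj'}:=\Re\lr{Y_j\Phi,q(T\cL)Y_{j'}\Phi}.$$
Since $\tilde q$ is odd,
$$S_T^{jj'}=-\int_{-1}^1\tilde q(s)\,\Im\lr{Y_j\Phi,e^{-isT\cL}Y_{j'}\Phi}\d s=\frac1{2i}\int_{-1}^1\tilde q(s)\,\lr{[Y_j(sT),Y_{j'}]}\d s .$$

Let $R^{1/6}\le T\le R^{1/3}$. If the cells $j$ and $j'$ are at a distance $d\ge8C_4nT$, then Lemma \ref{lem:LR}a and \eqref{f} give $|S_T^{jj'}|\ls e^{-d/8}$. For large $R$, all these pairs together contribute at most $1$ to $S_T$. For the remaining pairs, we use $q(T\cL)\ge0$, which implies $S_T^{jj'}\le\frac12(S_T^{jj}+S_T^{j'j'})$. Each cell has at most $CnT$ such partners. Therefore
\begin{equation}\label{upper}
S_T\le1+CnT\sum_j\lr{Y_j\Phi,q(T\cL)Y_j\Phi}.
\end{equation}

We divide \eqref{lower} and \eqref{upper} by $T$ and sum over all powers of two $T\in[R^{1/6},R^{1/3}]$. Their number is of order $\log R$. Since $q$ vanishes linearly at zero and decays rapidly, $\sum_Tq(TE)\ls1$ uniformly in $E\ge0$. By \eqref{f},
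$$\sum_j\norm{Y_j\Phi}^2\le\sum_j\norm{f_j}^2\big(4\lr{\cN(C_j)}+2\big)\ls R .$$
We conclude that
$$R\log R\ls1+nR=1+\eta R\log R ,$$
with a constant that does not depend on $\eta$. For sufficiently small $\eta$ and large $R$, this is a contradiction.\qed

\end{document}
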